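\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Id}{\mathsf{I}}
\newcommand{\lev}{\lesssim_{\mathsf v}}
\newcommand{\len}{\lesssim_{\mathsf n}}
\newcommand{\eqv}{\simeq_{\mathsf v}}
\newcommand{\eqn}{\simeq_{\mathsf n}}
\newcommand{\rv}{\rho_{\mathsf v}}
\newcommand{\rn}{\rho_{\mathsf n}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\dec}[1]{\lfloor #1\rfloor}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\cv}{{\Downarrow}}
\newcommand{\nb}{\lambda\_.}
\newcommand{\sub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\Ldet}{\Lambda_{\mathsf{det}}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\run}{\mathsf{run}}
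\newcommand{\var}{\mathsf{var}}
\newcommand{\hits}{\mathsf{hits}}
\newcommand{\args}{\mathsf{args}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\On}{\mathsf{On}}
\newcommand{\Off}{\mathsf{Off}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\A}{\mathcal A}

\title{Fully Abstract Translations between\\ Call-by-Value and Call-by-Name}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives fully abstract translations, in both directions, between Plotkin's pure call-by-value $\lambda$-calculus with its contextual equivalence and the pure call-by-name $\lambda$-calculus with the observational theory $\mathcal H^*$ of solvability. The translations send variables to variables and every other constructor to a fixed context, and they preserve and reflect the equivalence of closed terms. Call-by-value contextual equivalence thereby becomes equality of ordinary B\"ohm trees, and also equality of multi types. The core is a \emph{sequentiality theorem by value}: the class of a term is described by a table of tests, and a sequential algorithm computes the table of an application from those of its two sub-terms. We also show that the result is sharp. From value to name one can capture neither the contextual preorder nor the equivalence of open terms, and once booleans are added to the source there is no such translation into either pure calculus.
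\end{abstract}

\section{Introduction}

The call-by-name (CbN) $\lambda$-calculus has a classical theory. Solvable terms are those with a head normal form, observing solvability in all contexts gives the theory $\mathcal H^*$, and two terms are equal in $\mathcal H^*$ exactly when their B\"ohm trees agree up to infinite $\eta$-expansion \cite{Bar84}. Plotkin's call-by-value (CbV) $\lambda$-calculus \cite{Plo75} is closer to programming practice, but building a comparable theory for it has proved difficult.

\paragraph{Call-by-Value Solvability.}
Accattoli and Guerrieri \cite{AG22a} supply the first block of such a theory. Working in the value substitution calculus \cite{AP12}, they characterize CbV solvable terms using Ehrhard's multi types \cite{Ehr12}. They also stress that the CbN picture cannot simply be copied, since identifying all CbV unsolvable terms is inconsistent \cite{AG22b}.

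The next block is a notion of tree. The CbV trees and normal form bisimilarities of \cite{Las05,KMP20,AFL23} are strictly finer than contextual equivalence, and so is equality of multi types. They see, for instance, whether a function calls its argument once or twice on the same input, which no pure context can detect. A basic question lies behind these efforts: is the theory of CbV something different from that of CbN, or can each be found inside the other?

\paragraph{Plotkin's Translations.}
The question goes back to \cite{Plo75}, where Plotkin simulates each discipline in the other by continuation passing and observes that neither simulation preserves contextual equivalence. For example, the order of two independent calls is invisible in CbV, but it shows in the B\"ohm tree of the translation. Later work repaired the mismatch between the \emph{conversion} theories \cite{Mog89,SF93}. For \emph{contextual} equivalence, Riecke \cite{Rie93} gave fully abstract translations between typed languages, namely versions of PCF with a parallel conditional. Devriese, Patrignani, and Piessens \cite{DPP16} treat a typed source and an untyped CbV target with primitive data. To our knowledge, no compositional fully abstract translation between the pure untyped calculi was known, in either direction.

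\paragraph{Compositionality and Sequentiality.}
Full abstraction alone is cheap \cite{GN16}: send a term to the list of its outcomes on all tests. The difficulty is to do so compositionally, computing the outcomes of $tu$ from those of $t$ and $u$. The obvious method searches in parallel for a finite piece of $u$ that is enough for $t$. A pure $\lambda$-term cannot do that. It asks one question at a time, and if a question has no answer then it diverges.

\paragraph{Contribution 1: Fully Abstract Translations.}
We construct two translations $\tr{\cdot}$ and $\tr{\cdot}'$ of pure terms to pure terms. Each is the identity on variables and uses one fixed context for abstraction and one for application. Writing $\mathsf v$ and $\mathsf n$ for the CbV and CbN contextual relations, for all closed $t$ and $u$ we have
\[
t\eqv u \iff \tr t\eqn\tr u
\qquad\text{and}\qquad
t\len u\iff \tr t'\lev\tr u'
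\]
(Theorems \ref{thm:vn} and \ref{thm:nv}). In the first statement, $\eqn$ can be replaced by equality of B\"ohm trees, of L\'evy--Longo trees, or of CbV multi types.

\paragraph{Contribution 2: Sequentiality by Value.}
A \emph{sequential representation} of a calculus describes each equivalence class by a partial function from numbers to bits, in such a way that application is computed by an oracle algorithm. We prove that CbV has one (Theorem \ref{thm:cbv}), which is the main technical result. The notion is the exact one: a calculus has a translation of the above kind into CbN if and only if it has one into CbV, if and only if it has a sequential representation (Theorem \ref{thm:char}).

\paragraph{Contribution 3: Limits.}
Three strengthenings are impossible (Section \ref{s:limits}). No such translation from CbV to CbN captures the contextual preorder, so at the level of preorders CbV is strictly the richer calculus. None captures the equivalence of open terms. Finally, CbV with primitive booleans has no sequential representation, and hence translates into neither pure calculus. In particular, the positive result depends on the source and is not a general coding trick.

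\paragraph{Origin of the Techniques.}
The cellular forms of Section \ref{s:cbv}, and the restarting step that produces them, adapt Padovani's analysis of minimal models \cite{Pad12}. Related finite-type arguments underlie the decidability of unary PCF, due to Loader \cite{Loa98} and Schmidt-Schau\ss{} \cite{SS99}, and Laird's fully abstract bidomain models, which cover untyped CbV \cite{Lai03,Lai05}. The new step is to turn this analysis into a canonical description of untyped terms on which application is sequential.

Our markers resemble the errors of Cartwright, Curien, and Felleisen \cite{CCF94}. Sequential representations are close to Longley's applicative morphisms \cite{Lon95} into van Oosten's combinatory algebra \cite{vO99}. The CbN representation is essentially known from game semantics \cite{DHR96,KNO02}, and binders are handled as in normalization by evaluation \cite{BS91}. The negative results use Berry's stability \cite{Ber78}. The one for booleans is in the spirit of Ehrhard's series-parallel analysis of sequentiality \cite{Ehr00}.

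\paragraph{Scope.}
As a source, CbN always means $\mathcal H^*$; the weak (lazy) calculus is covered only as a target. Plotkin's original languages have constants on both sides, a case not treated here. The translations have linear size, but we make no claim about their running time.

\paragraph{Proofs.}
The body contains the constructions and statements, and the Appendix contains all the proofs.

\section{The Calculi and Multi Types}\label{s:calculi}

\paragraph{Terms and Contextual Preorders.}
Terms are $t,u,s::=v\mid tu$, and values are $v::=x\mid\lambda x.t$. The rule $\beta_v$ is $(\lambda x.t)v\to t\sub xv$. For closed $t$, we write $t\cv$ if weak left-to-right $\beta_v$-evaluation of $t$ terminates. We do not need explicit substitutions, because the value substitution calculus has the same contextual equivalence as Plotkin's calculus \cite{AG22b}.

We write $t\lev u$ if $C\langle t\rangle\cv$ implies $C\langle u\rangle\cv$ for all contexts $C$ closing both terms. We write $t\len u$ if, for all $C$, whenever $C\langle t\rangle$ has a head normal form so does $C\langle u\rangle$. The induced equivalences $\eqv$ and $\eqn$ are congruences, containing $\beta_v$- and $\beta$-conversion respectively. The latter is $\mathcal H^*$.

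\begin{proposition}[Context lemma, \cite{EHR92,Pit12}]\label{p:ctx}
$t\lev u$ if and only if $t\sigma\,v_1\cdots v_k\cv$ implies $u\sigma\,v_1\cdots v_k\cv$, for all substitutions $\sigma$ of closed values for the free variables of $t$ and $u$, and all closed values $v_1,\dots,v_k$ with $k\ge0$.
\end{proposition}

We use $\_$ for an unused bound variable, and set
\[
\Id:=\lambda x.x\qquad \Omega:=(\lambda x.xx)(\lambda x.xx)\qquad t;u:=(\nb u)\,t\qquad \bot:=\nb\Omega\qquad \top:=\nb\omega\omega,
\]
where $\omega:=\lambda x.\nb xx$. Since $\top v$ evaluates to $\top$, the context lemma gives $\bot\lev v\lev\top$ for every value $v$.

\paragraph{Multi Types.}
Linear types are $A::=\mathsf X\mid M\multimap N$. Multi types $M,N$ are finite multisets of linear types, and $\zero$ is the empty one. Type contexts map variables to multi types and are summed pointwise. The rules are:
\begin{gather*}
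\frac{}{x:[A]\vdash x:A}\,\mathsf{ax}\qquad
\frac{\Gamma,x:M\vdash t:N}{\Gamma\vdash\lambda x.t:M\multimap N}\,\lambda\qquad
\frac{(\Gamma_i\vdash v:A_i)_{i\in J}}{\biguplus_i\Gamma_i\vdash v:[A_i]_{i\in J}}\,\mathsf{many}\\[4pt]
\frac{\Gamma\vdash t:[M\multimap N]\qquad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash tu:N}\,@
\end{gather*}
A \emph{typing} of $t$ is a pair $(\Gamma,M)$ such that $\Gamma\vdash t:M$. The \emph{size} of a derivation is its number of rules other than $\mathsf{many}$.

\begin{proposition}[Types and evaluation, \cite{Ehr12,AG22a}]\label{p:types}\leavevmode
\begin{enumerate}
\item A closed term $t$ has a typing if and only if $t\cv$.
\item If $t\to u$ is a $\beta_v$-step outside abstractions, then $t$ and $u$ have the same typings, and each derivation for $t$ yields a strictly smaller one for $u$ with the same typing.
\end{enumerate}
\end{proposition}

\section{Translations and Sequential Representations}\label{s:def}

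A \emph{calculus} consists of the $\lambda$-terms over a finite set of constants, together with a congruence $\simeq$ that contains $\beta_v$-conversion. CbV and CbN are calculi without constants.

\begin{definition}[Homomorphic translation]
A map $\tr\cdot$ from the terms of a calculus to pure terms is \emph{homomorphic} if it sends constants to closed terms, and there are contexts $C_{\mathsf{var}},C_\lambda,C_@$ without free variables such that
\[
\tr x=C_{\mathsf{var}}\langle x\rangle\qquad \tr{\lambda x.t}=C_\lambda\langle\lambda x.\tr t\rangle\qquad \tr{tu}=C_@\langle\tr t,\tr u\rangle,
\]
where holes are filled without capture. It is \emph{fully abstract into CbV} (resp.\ \emph{into CbN}) if, for closed $t$ and $u$, we have $t\simeq u$ exactly when $\tr t\eqv\tr u$ (resp.\ $\tr t\eqn\tr u$).
\end{definition}

Plotkin's translations have this form. Homomorphic translations are computable, commute with the substitution of variables for variables, and are closed under composition.

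\paragraph{Sequential Algorithms.}
An \emph{oracle} is a partial function $\mathbb N\rightharpoonup\{0,1\}$. We identify finite objects with their codes. A \emph{sequential algorithm} is a deterministic Turing machine that outputs a bit and may question a finite or $\mathbb N$-indexed family of oracles. If it asks a question on which the oracle is undefined, it diverges. We write $\A(\varphi,\psi)$ for the oracle computed by $\A$ from $\varphi$ and $\psi$. Sequential algorithms compose, and they are monotone for inclusion of oracles.

\begin{definition}[Sequential representation]
A \emph{sequential representation} of a calculus is a map $\rho$ from closed terms to oracles with the following properties.
\begin{enumerate}
\item \emph{Canonicity}: $t\simeq u$ if and only if $\rho(t)=\rho(u)$.
\item \emph{Computability}: $\rho(t)(q)$ is a partial computable function of $t$ and $q$.
\item \emph{Sequentiality}: there is a sequential algorithm $\A$ with $\rho(tu)=\A(\rho(t),\rho(u))$ for all closed $t,u$.
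\end{enumerate}
\end{definition}

\section{A Sequential Representation by Value}\label{s:cbv}

\paragraph{Markers and Probes.}
A test that only reports convergence leaves a sequential algorithm nothing to branch on. We therefore record one more bit: whether a designated point of the test was reached.

We reserve some variables $z,\partial,z_1,z_2,\dots$ as \emph{markers}. A term is \emph{marked} if all its free variables are markers, and every occurrence of a marker $z_i$ is the displayed one in a sub-term $z_i\Id;s$. If $t$ has markers $z_1,\dots,z_r$, then $t[g_1,\dots,g_r]$ is the result of substituting $\nb g_i$ for each $z_i$.

\begin{lemma}[Hit sets]\label{l:hit}
Let $t$ be marked. Either $t[\vec g]$ diverges for all closed terms $\vec g$, or there is a set $H$ of markers such that, for all closed $\vec g$,
\[ t[\vec g]\cv\quad\text{if and only if}\quad g_i\cv\text{ for all }z_i\in H. \]
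This \emph{hit set} $H$ is a partial computable function of $t$.
\end{lemma}

A \emph{probe} is a sequence $P=v_1,\dots,v_k$ of $k\ge0$ marked values having no marker other than $z$. We write $tP$ for $tv_1\cdots v_k$. For closed $t$, define
\[
\rv(t)(P):=\begin{cases}
0&\text{if the hit set of $tP$ is }\emptyset,\\
1&\text{if the hit set of $tP$ is }\{z\},\\
\text{undefined}&\text{if $tP$ has no hit set.}
\end{cases}
\]
For example, the probe $\nb(z\Id;\Id)$ gives $0$ on $\lambda x.\Id$. It gives $1$ on both $\lambda x.(x\Id;\Id)$ and $\lambda x.(x\Id;x\Id;\Id)$. The number and the order of the calls are not recorded, which is why $\rv$ is canonical.

\paragraph{Guards and Cellular Forms.}
Sequentiality requires reducing a \emph{joint} test on two terms to \emph{separate} tests on each. We first do it for finite tests. Write $g\equiv g'$ if $g\sigma$ and $g'\sigma$ both converge or both diverge, for every closing substitution $\sigma$ of values. Below, $y$ is an ordinary variable, $z$ is any marker, $b$ is a marked value, and $P$ is a probe.
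\[
\begin{array}{rrcl}
\textsc{Guards}&g&::=&\Id\mid z\Id\mid g;g\mid y\,w_1\cdots w_k\\
\textsc{Finite values}&w&::=&b\mid\lambda x.(g;w)\\
\textsc{Cellular guards}&K&::=&\Id\mid z\Id\mid K;K\mid y\,P[K]
\end{array}
\]
In a \emph{cell} $yP[K]$, the variable $y$ is tested by a probe that mentions no other variable. The computation continues with $K$ only if the marker is hit, and $K$ receives no data from the test.

\begin{lemma}[Cellular form]\label{l:cell}
From a guard $g$ one can compute a cellular guard $K$ such that $g\equiv K$ and every free variable of $K$ is free in $g$.
\end{lemma}

The idea is to restart. Consider $f\,(\lambda a.(xP[a\Id];\Id))$, where the test on $x$ is entangled with the value $a$ supplied by $f$. If the marker of $P$ is hit, then instead of calling $a$ we may run $f$ again, this time knowing the outcome of the test on $x$. This gives the equivalent guard
\[ f\,(\lambda a.(xP[g'];\Id))\qquad\text{where}\qquad g':=f\,(\lambda a.(a\Id;\Id)). \]
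The test on $x$ no longer mentions $a$, so it can be placed behind the marker of a probe for $f$.

\paragraph{Approximations with a Boundary.}
The application $y_1y_2$ is not a guard, because $y_2$ is not a finite value. We cut the $\eta$-expansion of $y_2$ at depth $m$, and mark the boundary with $\partial$. For a term $e$ and a fresh variable $a$, let
\[
\eta_0(e):=\nb(\partial\Id;\top)\qquad\qquad
\eta_{m+1}(e):=\lambda a.\bigl(e\,\eta_m(a)\,;\,\eta_m(e\,\eta_m(a))\bigr).
\]
If $e$ has the form $y\,w_1\cdots w_k$ with $k\ge0$, then $\eta_m(e)$ is a finite value, by induction on $m$. Depending on what is placed at the boundary, we get an approximation from below or from above.

\begin{lemma}[Approximation]\label{l:approx}
Let $f,v,v_1,\dots,v_k$ be closed values.
\begin{enumerate}
\item \emph{Bounds}: $\eta_m(v)[\Omega]\lev v\lev\eta_m(v)[\Id]$ for every $m$.
\item \emph{Continuity}: if $f\,v\,v_1\cdots v_k\cv$, then $f\,(\eta_m(v)[\Omega])\,v_1\cdots v_k\cv$ for some $m$.
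\end{enumerate}
\end{lemma}

\paragraph{The Algorithm.}
Take two oracles $\varphi_1$ and $\varphi_2$. For a cellular guard whose ordinary free variables are among $y_1,y_2$, define the following partial function, which is computed sequentially:
\begin{gather*}
\hits(\Id):=\emptyset\qquad \hits(z\Id):=\{z\}\qquad \hits(K;K'):=\hits(K)\cup\hits(K')\\
\hits(y_jP[K]):=\begin{cases}\emptyset&\text{if }\varphi_j(P)=0,\\ \hits(K)&\text{if }\varphi_j(P)=1.\end{cases}
\end{gather*}
On input $P$, the algorithm $\A_{\mathsf v}$ first asks both oracles about the empty probe. Then, for $m=0,1,2,\dots$, it computes a cellular form $K_m$ of the guard $y_1\,\eta_m(y_2)\,P$ and the set $H_m:=\hits(K_m)$. It stops at the first $m$ with $\partial\notin H_m$, and outputs $1$ if $z\in H_m$ and $0$ otherwise.

The upper bound of Lemma \ref{l:approx} makes every question safe: if the true application converges, then all questions are answered. The lower bound tells the algorithm when to stop.

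\begin{theorem}[Sequentiality by value]\label{thm:cbv}
The map $\rv$ is a sequential representation of CbV, with algorithm $\A_{\mathsf v}$.
\end{theorem}

\section{A Sequential Representation by Name}\label{s:cbn}

For CbN the right description is classical. We recall it in a form suited to our purpose.

\paragraph{Nakajima Trees.}
A \emph{process} $t\star\pi$ is a term together with an infinite sequence of terms. Processes reduce by
\[ tu\star\pi\to t\star u\cdot\pi\qquad\text{and}\qquad \lambda x.t\star u\cdot\pi\to t\sub xu\star\pi. \]
Fix distinct variables $x_{d,j}$ for $d\ge0$ and $j\ge1$, and let $F_d:=(x_{d,1},x_{d,2},\dots)$. An \emph{address} $\alpha$ is a finite sequence of positive integers. For closed $t$, let $t_\varepsilon:=t$. If $t_\alpha$ is defined and
\[ t_\alpha\star F_{|\alpha|}\to^* x_{d,j}\star(u_1,u_2,\dots), \]
then $\alpha$ has \emph{label} $(d,j)$ and we set $t_{\alpha i}:=u_i$. The free variables of $t_\alpha$ are among the $x_{d,j}$ with $d<|\alpha|$. The partial map from addresses to labels is the \emph{Nakajima tree} of $t$, that is, its infinitely $\eta$-expanded B\"ohm tree.

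\begin{theorem}[Hyland, Wadsworth, Nakajima \cite{Hyl76,Wad76,Nak75}]\label{thm:hw}
For closed terms, $t\len u$ if and only if the Nakajima tree of $t$ is included in that of $u$, as a partial map.
\end{theorem}

Let $\rn(t)(\alpha,d,j)$ be $1$ if $\alpha$ has label $(d,j)$, be $0$ if it has another label, and be undefined if it has none.

\begin{proposition}[Sequentiality by name]\label{p:cbn}
The map $\rn$ is a sequential representation of CbN. Moreover, $t\len u$ if and only if $\rn(t)\subseteq\rn(u)$.
\end{proposition}

\section{From Representations to Translations}\label{s:trans}

\paragraph{The Deterministic Fragment.}
Our translations land in the fragment $\Ldet$ of Dal Lago and Accattoli \cite{DLA17}, in which every argument is a value. There, weak head reduction and weak CbV evaluation coincide. In this section $\to$ denotes this common reduction, also on open terms. It is preserved by substituting values of $\Ldet$ and by appending them as arguments.

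We use the Scott numerals $\num0:=\lambda a.\lambda b.a$ and $\num{n+1}:=\lambda a.\lambda b.b\,\num n$. Computable partial functions are definable in continuation-passing style \cite{DLA17}. That is, for each computable partial function on tuples of numbers there is a closed value $G\in\Ldet$ such that $G\,\num{n_1}\cdots\num{n_p}\,k\to^*k\,\num{m_1}\cdots\num{m_r}$ when $\vec m$ is its result on $\vec n$, and which diverges there when the result is undefined.

\paragraph{Tables.}
An oracle cannot be translated to a function on numerals, because a context could inspect that function with arguments that are not numerals. We use infinite lists instead.

\begin{definition}[Table]
Being a \emph{table} of an oracle $\varphi$ is the largest relation with the following property. A table of $\varphi$ is a closed value $\lambda w.s\in\Ldet$ such that $s\to^*w\,(\lambda a.\lambda b.r)\,V'$, where
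\begin{enumerate}
\item $\lambda a.\lambda b.r$ is closed, $r\to^*a$ if $\varphi(0)=0$, $r\to^*b$ if $\varphi(0)=1$, and $r$ diverges otherwise;
\item $V'$ is a table of $n\mapsto\varphi(n+1)$.
\end{enumerate}
\end{definition}

\begin{lemma}[Tables]\label{l:tables}
Let $V$ and $W$ be tables of $\varphi$ and $\psi$.
\begin{enumerate}
\item If $\varphi=\psi$, then $V$ and $W$ have the same L\'evy--Longo tree, hence the same B\"ohm tree, and $V\eqn W$.
\item If $\varphi\subseteq\psi$, then every typing of $V$ is a typing of $W$, and $V\lev W$.
\item If $V\lev W$ or $V\len W$, then $\varphi\subseteq\psi$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Programming with tables]\label{l:prog}\leavevmode
\begin{enumerate}
\item For every uniformly computable family of oracles $(\chi_j)_{j\in\mathbb N}$, there is a value $U(j)\in\Ldet$, with no free variable but $j$, such that $U(\num j)$ is a table of $\chi_j$.
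\item For every sequential algorithm $\mathcal B$ with oracles indexed by $\mathbb N$, there is a value $\run_{\mathcal B}(h)\in\Ldet$, with no free variable but $h$, satisfying the following. If $H\in\Ldet$ is a closed value and $\lambda w.H\,\num j\,w$ is a table of $\varphi_j$ for every $j$, then $\run_{\mathcal B}(H)$ is a table of $\mathcal B((\varphi_j)_j)$.
\end{enumerate}
\end{lemma}

\paragraph{The Translation.}
Fix a calculus with a sequential representation $\rho$ and algorithm $\A$. Let $\langle n,q\rangle$ be a computable bijective pairing, and write $\lambda^n.t$ for $\lambda x_0\dots\lambda x_{n-1}.t$. A closed term $t$ will be sent to a table of
\[ d_t\langle n,q\rangle:=\rho(\lambda^n.t)(q). \]
The level $n$ provides fresh variables for going under binders. There are three ingredients.
\begin{itemize}
\item \emph{Variables}: $\var(\num j)$ is a table, given by Lemma \ref{l:prog}.1, of the oracle sending $\langle n,q\rangle$ to $\rho(\lambda^n.x_j)(q)$ if $j<n$, and undefined otherwise.
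\item \emph{Abstraction}: on input $\langle n,q\rangle$, the algorithm $\mathcal L$ returns $\varphi_n\langle n+1,q\rangle$.
\item \emph{Application}: let $S_n:=\lambda f.\lambda g.\lambda^n.(f\,x_0\cdots x_{n-1})(g\,x_0\cdots x_{n-1})$ and $\varphi^n_j(q):=\varphi_j\langle n,q\rangle$. On input $\langle n,q\rangle$, the algorithm $\mathcal P$ returns $\A(\varphi^0_0,\varphi^0_1)(q)$ if $n=0$, and $\A(\A(\rho(S_n),\varphi^n_0),\varphi^n_1)(q)$ if $n>0$.
\end{itemize}
The translation sends a constant $c$ to a table of $d_c$, and is otherwise given by
\[
\tr x:=x\qquad
\tr{\lambda x.t}:=\run_{\mathcal L}\bigl(\lambda j.(\lambda x.\tr t)\,\var(j)\bigr)\qquad
\tr{tu}:=\run_{\mathcal P}\bigl(\lambda j.\,j\,\tr t\,(\nb\tr u)\bigr),
\]
with $j$ fresh. It is homomorphic, and every $\tr t$ is a value of $\Ldet$.

\begin{proposition}[Correctness]\label{p:corr}
If $t$ is closed, then $\tr t$ is a table of $d_t$.
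\end{proposition}

\paragraph{Main Results.}
Applying the construction to $\rv$ and to $\rn$ gives the two translations.

\begin{theorem}[From value to name]\label{thm:vn}
There is a homomorphic translation $\tr\cdot$ with $\tr x=x$ such that, for all closed $t$ and $u$, the following are equivalent:
\begin{enumerate}
\item $t\eqv u$;
\item $\tr t$ and $\tr u$ have the same L\'evy--Longo tree;
\item $\tr t$ and $\tr u$ have the same B\"ohm tree;
\item $\tr t\eqn\tr u$;
\item $\tr t$ and $\tr u$ have the same CbV multi types.
\end{enumerate}
\end{theorem}

The translation is therefore fully abstract for every CbN equivalence between L\'evy--Longo tree equality and $\mathcal H^*$. These include the contextual equivalence of the lazy $\lambda$-calculus and equality in Scott's $D_\infty$.

\begin{theorem}[From name to value]\label{thm:nv}
There is a homomorphic translation $\tr\cdot'$ with $\tr x'=x$ such that, for all closed $t$ and $u$, we have $t\len u$ if and only if $\tr t'\lev\tr u'$.
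\end{theorem}

\begin{theorem}[Characterization]\label{thm:char}
For every calculus, the following are equivalent:
\begin{enumerate}
\item it has a sequential representation;
\item it has a fully abstract homomorphic translation into CbV;
\item it has a fully abstract homomorphic translation into CbN.
\end{enumerate}
\end{theorem}

\section{The Limits of Full Abstraction}\label{s:limits}

Two oracles are \emph{compatible} if they agree wherever both are defined. A family of oracles is \emph{connected} if its compatibility graph is connected. A sequential algorithm cannot tell apart the members of a connected family without diverging on one of them.

\begin{lemma}[Connected families]\label{l:conn}
Let $\rho$ be a sequential representation. Let $f_i$, $a_i$ (for $i\in J$) and $r$ be closed terms with $f_ia_i\simeq r$ for all $i$. If the families $(\rho(f_i))_i$ and $(\rho(a_i))_i$ are both connected, then $\rho(r)\subseteq\rho(f_ia_j)$ for all $i,j\in J$.
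\end{lemma}

\paragraph{Preorders and Open Terms.}
Open terms can be compared through their $\lambda$-closures. They cannot be compared directly, because CbV has symmetries that B\"ohm trees lack.

\begin{theorem}[No preorder, no open terms]\label{thm:limits}
No homomorphic translation of pure terms satisfies either of the following:
\begin{enumerate}
\item for all closed $t,u$, we have $t\lev u$ if and only if $\tr t\len\tr u$;
\item for all possibly open $t,u$, we have $t\eqv u$ if and only if $\tr t\eqn\tr u$.
\end{enumerate}
\end{theorem}

\paragraph{Booleans.}
\emph{CbV with booleans} adds the values $\true$, $\false$, and $\mathsf{if}$, with rules $\mathsf{if}\,\true\to\lambda a.\lambda b.a$ and $\mathsf{if}\,\false\to\lambda a.\lambda b.b$. Every other application of a constant to a value reduces to $\Omega$. The congruence $\simeq$ is contextual equivalence for termination.

We use three standard properties of $\simeq$ \cite{MT91,Pit12}. It contains reduction. It equates all closed divergent terms. Finally, it equates closed abstractions $f$ and $g$ whenever, for every closed value $v$, the terms $fv$ and $gv$ both diverge or both evaluate to $\Id$.

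\begin{theorem}[No booleans]\label{thm:bool}
CbV with booleans has no sequential representation. Hence it has no fully abstract homomorphic translation into pure CbV or into pure CbN.
\end{theorem}

The obstruction consists of four partial assignments to three boolean inputs. Their conflict graph is a path, and so is its complement. Conflicting assignments give compatible functions, while consistent ones give compatible arguments, so Lemma \ref{l:conn} applies. The argument needs the order of two boolean tests to be unobservable. With Church booleans this fails, because a context can pass an argument that is not a boolean.

\begin{thebibliography}{99}\small
\bibitem{AFL23} B.~Accattoli, C.~Faggian, A.~Lancelot. Normal form bisimulations by value. arXiv:2303.08161, 2023.
\bibitem{AG22a} B.~Accattoli, G.~Guerrieri. Call-by-value solvability and multi types. arXiv, February 2022.
\bibitem{AG22b} B.~Accattoli, G.~Guerrieri. The theory of call-by-value solvability. ICFP 2022. arXiv:2207.08697.
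\bibitem{AP12} B.~Accattoli, L.~Paolini. Call-by-value solvability, revisited. FLOPS 2012.
\bibitem{Bar84} H.~Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, 1984.
\bibitem{BS91} U.~Berger, H.~Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$-calculus. LICS 1991.
\bibitem{Ber78} G.~Berry. Stable models of typed $\lambda$-calculi. ICALP 1978.
\bibitem{CCF94} R.~Cartwright, P.-L.~Curien, M.~Felleisen. Fully abstract semantics for observably sequential languages. \emph{Inf. Comput.} 111, 1994.
\bibitem{DLA17} U.~Dal Lago, B.~Accattoli. Encoding Turing machines into the deterministic $\lambda$-calculus. arXiv:1711.10078, 2017.
\bibitem{DHR96} V.~Danos, H.~Herbelin, L.~Regnier. Game semantics and abstract machines. LICS 1996.
\bibitem{DPP16} D.~Devriese, M.~Patrignani, F.~Piessens. Fully-abstract compilation by approximate back-translation. POPL 2016.
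\bibitem{EHR92} L.~Egidi, F.~Honsell, S.~Ronchi Della Rocca. Operational, denotational and logical descriptions: a case study. \emph{Fundam. Inform.} 16, 1992.
\bibitem{Ehr00} T.~Ehrhard. Parallel and serial hypercoherences. \emph{Theor. Comput. Sci.} 247, 2000.
\bibitem{Ehr12} T.~Ehrhard. Collapsing non-idempotent intersection types. CSL 2012.
\bibitem{GN16} D.~Gorla, U.~Nestmann. Full abstraction for expressiveness: history, myths and facts. \emph{Math. Struct. Comput. Sci.} 26, 2016.
\bibitem{Hyl76} M.~Hyland. A syntactic characterization of the equality in some models for the lambda calculus. \emph{J. London Math. Soc.} 12, 1976.
\bibitem{KNO02} A.~Ker, H.~Nickau, C.-H.~L.~Ong. Innocent game models of untyped $\lambda$-calculus. \emph{Theor. Comput. Sci.} 272, 2002.
\bibitem{KMP20} A.~Kerinec, G.~Manzonetto, M.~Pagani. Revisiting call-by-value B\"ohm trees in light of their Taylor expansion. \emph{Log. Methods Comput. Sci.} 16, 2020.
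\bibitem{Lai03} J.~Laird. A fully abstract bidomain model of unary FPC. TLCA 2003.
\bibitem{Lai05} J.~Laird. Sequentiality in bounded biorders. \emph{Fundam. Inform.} 65, 2005.
\bibitem{Las05} S.~Lassen. Eager normal form bisimulation. LICS 2005.
\bibitem{Loa98} R.~Loader. Unary PCF is decidable. \emph{Theor. Comput. Sci.} 206, 1998.
\bibitem{Lon95} J.~Longley. \emph{Realizability Toposes and Language Semantics}. PhD thesis, Edinburgh, 1995.
\bibitem{MT91} I.~Mason, C.~Talcott. Equivalence in functional languages with effects. \emph{J. Funct. Program.} 1, 1991.
\bibitem{Mog89} E.~Moggi. Computational lambda-calculus and monads. LICS 1989.
\bibitem{Nak75} R.~Nakajima. Infinite normal forms for the $\lambda$-calculus. LNCS 37, 1975.
\bibitem{vO99} J.~van Oosten. A combinatory algebra for sequential functionals of finite type. In \emph{Models and Computability}, 1999.
\bibitem{Pad12} V.~Padovani. Decidability of all minimal models (revised version). arXiv:1210.3599, 2012.
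\bibitem{Pit12} A.~Pitts. Howe's method for higher-order languages. In \emph{Advanced Topics in Bisimulation and Coinduction}, 2012.
\bibitem{Plo75} G.~Plotkin. Call-by-name, call-by-value and the $\lambda$-calculus. \emph{Theor. Comput. Sci.} 1, 1975.
\bibitem{Rie93} J.~Riecke. Fully abstract translations between functional languages. \emph{Math. Struct. Comput. Sci.} 3, 1993.
\bibitem{SF93} A.~Sabry, M.~Felleisen. Reasoning about programs in continuation-passing style. \emph{LISP Symb. Comput.} 6, 1993.
\bibitem{SS99} M.~Schmidt-Schau\ss. Decidability of behavioural equivalence in unary PCF. \emph{Theor. Comput. Sci.} 216, 1999.
\bibitem{Wad76} C.~Wadsworth. The relation between computational and denotational properties for Scott's $D_\infty$-models of the lambda-calculus. \emph{SIAM J. Comput.} 5, 1976.
\end{thebibliography}

\appendix

\section{Proofs of Section \ref{s:cbv} (A Sequential Representation by Value)}

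\begin{proof}[Proof of Lemma \ref{l:hit} (Hit sets)]
Evaluate $t$ with one extra rule: when $z_i\Id;s$ is in evaluation position, replace it by $s$ and record $z_i$. Marked terms are closed under this evaluation. They never get stuck, since their only free variables are in sub-terms handled by the extra rule.

The evaluation of $t[\vec g]$ performs the same $\beta_v$-steps. In place of each use of the extra rule it evaluates $g_i$, and then either diverges or discards the result. So if the extended evaluation is infinite, then $t[\vec g]$ always diverges. Otherwise, take for $H$ the set of recorded markers.
\end{proof}

Write $g\sqsubseteq g'$ if $g\sigma\cv$ implies $g'\sigma\cv$ for every closing substitution $\sigma$ of values. Thus $\equiv$ is the equivalence induced by $\sqsubseteq$, and $\lev$ is included in $\sqsubseteq$.

\begin{lemma}[Monotonicity]\label{l:mono}
If $g\sqsubseteq g'$, then $(g;s)\lev(g';s)$, $(s;g)\sqsubseteq(s;g')$, and $tP[g]\lev tP[g']$, for all terms $s,t$ and probes $P$.
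\end{lemma}

\begin{proof}
For closed terms, $(g;s)\,v_1\cdots v_k$ converges if and only if both $g$ and $s\,v_1\cdots v_k$ do. This gives the first claim, by the context lemma, and also the second. In $P[g]$, each marker occurrence becomes $(\nb g)\Id;s'$, which is $\beta_v$-convertible to $g;s'$. So the third claim follows from the first, since $\lev$ is a precongruence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cell} (Cellular form)]
By induction on $g$. The only non-trivial case is $g=y\,w_1\cdots w_k$. Call \emph{outer} the free variables of $g$, including its markers. Call \emph{local} the variables bound by the abstractions $\lambda x.(g';w)$ from which the $w_i$ are built. We assume that outer and local names are disjoint.

An \emph{exit} is a cellular guard all of whose free variables are outer. \emph{Mixed guards} are given by
\[ h::=Z\mid h;h\mid y'P[h], \]
where $Z$ is an exit and $y'$ is an ordinary variable, outer or local. A \emph{configuration} is a term $y\,w'_1\cdots w'_k$ whose free variables are outer, and where the $w'_i$ are built like finite values but from mixed guards. We regard a configuration as given with a parse tree. Its \emph{rank} is the number of nodes $y'P[h]$ of this tree, outside exits, in which $y'$ is outer. By Lemma \ref{l:mono}, a configuration is $\sqsubseteq$-monotone in each of its mixed sub-guards.

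By the induction hypothesis, we can replace each guard $g'$ above by an equivalent cellular guard. A cellular guard is a mixed guard with exits $\Id$ and $z\Id$, so $g$ is equivalent to a configuration. It remains to compute an equivalent exit from any configuration $M$, which we do by induction on the rank.

\emph{Rank zero.} Replace each exit $Z_i$ by $z_i\Id;\Id$, with $z_i$ a fresh marker. Rename each marker $z$ occurring in the marked values $b$ of $M$ to a fresh $z_i$, and set $Z_i:=z\Id$. If this creates no marker, take an unused $z_1$ with $Z_1:=\Id$. All remaining cells have local heads, so we obtain $yQ$, where $Q$ is a sequence of marked values with markers among $z_1,\dots,z_r$ and $r\ge1$. Exits have no local variables, so $M\equiv yQ[Z_1,\dots,Z_r]$.

Let $P_i$ be the probe obtained from $Q$ by renaming $z_i$ to $z$ and substituting $\nb\Id$ for the other markers. Let $f$ be a closed value and $\vec g$ be closed terms. By Lemma \ref{l:hit}, $fQ[\vec g]$ converges if and only if every $fP_i[g_i]$ does. Therefore
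\[ M\equiv yP_1[Z_1];\dots;yP_r[Z_r], \]
and the right-hand side is an exit.

\emph{Positive rank.} Choose a node $y'P[h]$ counted by the rank. Write $M\langle h'\rangle$ for the result of putting $h'$ at that node, so that $M=M\langle y'P[h]\rangle$. The configuration $M\langle h\rangle$ has smaller rank, so we can compute an exit $Z\equiv M\langle h\rangle$. Then $y'P[Z]$ is an exit too, and parsing it as such makes $M\langle y'P[Z]\rangle$ a configuration of smaller rank than $M$. It thus suffices to prove
\[ M\langle y'P[h]\rangle\equiv M\langle y'P[Z]\rangle. \]
Substitute closed values for the outer variables, keeping the same notation. Now $y'$ is a closed value and $Z$ is closed. By Lemma \ref{l:hit} there are two cases.
\begin{itemize}
\item \emph{$\rv(y')(P)$ is undefined or $0$.} Then the convergence of $y'P[h']$ does not depend on $h'$. So $y'P[h]\equiv y'P[Z]$, and we conclude by monotonicity.
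\item \emph{$\rv(y')(P)=1$.} Then $y'P[h']\equiv h'$ for every $h'$, so we must compare $M\langle h\rangle$ with $M\langle Z\rangle$. If $Z$ converges, then so does $M\langle h\rangle$, by the choice of $Z$. Moreover $h\sqsubseteq Z$, so $M\langle Z\rangle$ converges as well. If $Z$ diverges, then so does $M\langle h\rangle$. Moreover $Z\sqsubseteq h$, so $M\langle Z\rangle$ diverges as well.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:approx} (Approximation)]
Define the marked values
\[ p_0:=\lambda x.\nb(\partial\Id;\top)\qquad\qquad p_{m+1}:=\lambda x.\lambda a.\,p_m(x\,(p_m\,a)). \]
We first show that $p_m\,e\eqv e;\eta_m(e)$ for every term $e$, by induction on $m$. By the context lemma we may consider closed instances. If $e$ diverges, then both sides diverge. Otherwise $e\eqv v$ for a value $v$, and by congruence it suffices to show $p_mv\eqv\eta_m(v)$. For $m=0$ this is one $\beta_v$-step. For the inductive step, apply the induction hypothesis to $a$ and then to $v\,\eta_m(a)$:
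\[
p_{m+1}v\eqv\lambda a.\,p_m(v\,(p_ma))\eqv\lambda a.\,p_m(v\,\eta_m(a))\eqv\eta_{m+1}(v).
\]
We may thus replace $\eta_m(v)$ by $p_mv$ in the statement.

\emph{Bounds.} We show $p_m[\Omega]\,e\lev e\lev p_m[\Id]\,e$ for all closed $e$, by induction on $m$. If $e$ diverges, all three terms diverge, so assume that $e$ is a value $v$. For $m=0$ the claim is $\bot\lev v\lev\top$. For $m+1$, all three terms converge. For a closed value $v'$ and $g\in\{\Omega,\Id\}$ we have
\[ p_{m+1}[g]\,v\,v'\eqv p_m[g]\,(v\,(p_m[g]\,v')). \]
By two uses of the induction hypothesis, this is below $vv'$ if $g=\Omega$, and above $vv'$ if $g=\Id$. The context lemma concludes.

\emph{Continuity.} By Proposition \ref{p:types}, the term $f\,v\,v_1\cdots v_k$ has a type derivation. Replacing $\mathsf X$ by $\zero\multimap\zero$ throughout, we may assume that $\mathsf X$ does not occur in it. Let the \emph{depth} of $\zero$ be $0$. Let the depth of a non-empty $[M_i\multimap N_i]_i$ be one more than the largest depth of the $M_i$ and $N_i$.

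We claim that $\vdash p_m[\Omega]:[M\multimap M]$ whenever $M$ has depth at most $m$. If $M=\zero$, type the body of the outer abstraction by $\mathsf{many}$ with no premises. Otherwise $m=m'+1$ and $M=[M_i\multimap N_i]_i$. By induction,
\[ x:[M_i\multimap N_i],\ a:M_i\ \vdash\ p_{m'}[\Omega]\,(x\,(p_{m'}[\Omega]\,a)):N_i\qquad\text{for each }i, \]
and the rules $\lambda$ and $\mathsf{many}$, each used twice, give the claim.

The given derivation types the argument $v$ of $f$ by a single judgment $\vdash v:M$. For $m$ the depth of $M$, replace it by $\vdash p_m[\Omega]\,v:M$. Thus $f\,(p_m[\Omega]\,v)\,v_1\cdots v_k$ has a typing, and so it converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cbv} (Sequentiality by value)]
\emph{Canonicity.} The bit $\rv(t)(P)$ is defined if and only if $tP[\Id]\cv$, and it is $0$ if and only if $tP[\Omega]\cv$. So equivalent terms have the same oracle. Conversely, every sequence of closed values is a probe, so terms with the same oracle are equivalent by the context lemma.

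\emph{Computability.} This is part of Lemma \ref{l:hit}.

\emph{Sequentiality.} Run $\A_{\mathsf v}$ on $P$ with oracles $\rv(t)$ and $\rv(u)$. If $t$ or $u$ diverges, then $\rv(tu)(P)$ is undefined, and the algorithm diverges on one of its first two questions. Otherwise $t$ and $u$ evaluate to values $f$ and $v$, which have the same oracles as $t$ and $u$. Also $\rv(tu)=\rv(fv)$.

Let $K$ be cellular. Substitute $f$ for $y_1$, $v$ for $y_2$, and $\nb g$ and $\nb g'$ for $z$ and $\partial$, with $g,g'$ closed. By induction on $K$, using Lemma \ref{l:hit} for cells, the result converges if and only if $\hits(K)$ is defined and the terms given to the markers in $\hits(K)$ all converge.

Let $T_m(g,g'):=f\,(\eta_m(v)[g'])\,P[g]$. Since $K_m\equiv y_1\,\eta_m(y_2)\,P$, we obtain
\begin{equation}\label{e:hits}
T_m(g,g')\cv\iff H_m\text{ is defined},\quad z\in H_m\Rightarrow g\cv,\quad\text{and}\quad\partial\in H_m\Rightarrow g'\cv.
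\end{equation}
By Lemma \ref{l:approx}.1,
\begin{equation}\label{e:sand}
T_m(g,\Omega)\lev f\,v\,P[g]\lev T_m(g,\Id).
\end{equation}

Suppose that the algorithm stops at round $m$, so that $H_m$ is defined and $\partial\notin H_m$. By \eqref{e:hits}, both bounds in \eqref{e:sand} converge exactly when $z\notin H_m$ or $g\cv$. The same then holds for $f\,v\,P[g]$. Hence $fvP$ has hit set $H_m$, and the output is $\rv(fv)(P)$.

Conversely, suppose that $\rv(fv)(P)$ is defined, that is, $f\,v\,P[\Id]\cv$. By \eqref{e:sand}, every $T_m(\Id,\Id)$ converges. So by \eqref{e:hits} every $H_m$ is defined, and every round terminates. By Lemma \ref{l:approx}.2, some $T_m(\Id,\Omega)$ converges, and then $\partial\notin H_m$ by \eqref{e:hits}. So the algorithm stops.
\end{proof}

\section{Proofs of Section \ref{s:cbn} (A Sequential Representation by Name)}

\begin{proof}[Proof of Proposition \ref{p:cbn} (Sequentiality by name)]
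Canonicity and the claim on preorders follow from Theorem \ref{thm:hw}, and computability is clear. A label is read from $\rn(t)$ by trying all pairs $(d,j)$ in turn. It thus suffices to compute the labels of $t^1t^2$ sequentially from those of $t^1$ and $t^2$.

\emph{The machine.} Closures and stacks are the finite expressions
\[ c::=x_{d,j}\mid(i,\alpha,e)\qquad\qquad\pi::=F_d\mid c\cdot\pi\mid\args(i,\alpha,e). \]
Here $i\in\{1,2\}$, and $e=(e_0,e_1,\dots)$ is a list of stacks, of length $|\alpha|$ in a closure and $|\alpha|+1$ in $\args$. A stack stands for an infinite sequence $\pi(1),\pi(2),\dots$ of closures, where $\args(i,\alpha,e)(j):=(i,\alpha j,e)$. A state is a pair $(c,\pi)$, and it is final if $c$ is a variable. In the state $((i,\alpha,e),\pi)$, the machine asks for the label $(d,j)$ of $\alpha$ in $t^i$, appends $\pi$ to $e$ to form $e'$, and moves to
\[ \bigl(e'_d(j),\ \args(i,\alpha,e')\bigr). \]

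\emph{Decoding.} Variables and the stacks $F_d$ have height $0$. The height of $c\cdot\pi$ is the larger of the heights of $c$ and $\pi$. The height of $(i,\alpha,e)$ and of $\args(i,\alpha,e)$ is one more than the largest height in $e$, or $1$ if $e$ is empty. Thus $e_d(j)$ is lower than $(i,\alpha,e)$.

By induction on the height, let $\dec{x_{d,j}}:=x_{d,j}$, and let $\dec{(i,\alpha,e)}$ be $t^i_\alpha$ with $\dec{e_d(j)}$ simultaneously substituted for each $x_{d,j}$. The term $t^i_\alpha$ is defined for every closure that arises, since the label of the parent of $\alpha$ has been obtained earlier. Decoding stacks componentwise, a state decodes to the process $\dec c\star\dec\pi$.

\emph{Simulation.} The decoding of $((i,\alpha,e),\pi)$ is the instance of $t^i_\alpha\star F_{|\alpha|}$ under the substitution of $\dec{e'_d(j)}$ for $x_{d,j}$, for all $d\le|\alpha|$. Reduction of processes is stable under substitution. Hence, if $\alpha$ has no label, the decoded process diverges. If $\alpha$ has a label, the decoded process reduces to the decoding of the next state. This takes at least one step, unless $t^i_\alpha$ is a variable $x_{d,j}$. In that case $d<|\alpha|$, and the height of the first component of the state decreases.

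So an infinite run of the machine gives an infinite reduction, while a final state decodes to an irreducible process. Therefore the machine halts exactly when the decoded process does, and with the same result.

\emph{The algorithm.} Start from $\bigl((1,\varepsilon,()),\ (2,\varepsilon,())\cdot F_0\bigr)$, whose decoding is the reduct $t^1\star t^2\cdot F_0$ of $t^1t^2\star F_0$. If the run for an address $\beta$ halts in $(x_{d,j},\pi)$, then $\beta$ has label $(d,j)$ in $t^1t^2$, and $\dec{\pi(k)}=(t^1t^2)_{\beta k}$. The run for $\beta k$ then starts from $(\pi(k),F_{|\beta|+1})$. To compute the label of an address, perform these runs along its prefixes.
\end{proof}

\section{Proofs of Section \ref{s:trans} (From Representations to Translations)}

A closed value $F\in\Ldet$ \emph{computes} $\varphi$ if, for variables $a$ and $b$, the term $F\,\num n\,a\,b$ reduces to $a$ when $\varphi(n)=0$, reduces to $b$ when $\varphi(n)=1$, and diverges otherwise. Define
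\begin{align*}
T&:=\lambda s.\lambda f.\lambda n.\lambda w.\,w\,(\lambda a.\lambda b.\,f\,n\,a\,b)\,(\lambda w'.\,s\,s\,f\,(\lambda a.\lambda b.\,b\,n)\,w'),\\
G&:=\lambda s.\lambda n.\,n\,\bigl(\lambda v.\,v\,(\lambda e.\lambda r.e)\bigr)\,\bigl(\lambda m.\lambda v.\,v\,(\lambda e.\lambda r.\,s\,s\,m\,r)\bigr),\\
\tab(F)&:=\lambda w.\,T\,T\,F\,\num0\,w,\qquad\qquad \get(V):=\lambda n.\,G\,G\,n\,V.
\end{align*}

\begin{lemma}[Writing and reading]\label{l:rw}
If $F$ computes $\varphi$, then $\tab(F)$ is a table of $\varphi$. If $V$ is a table of $\varphi$, then $\get(V)$ computes $\varphi$.
\end{lemma}

\begin{proof}
We have $T\,T\,F\,\num n\,w\to^*w\,(\lambda a.\lambda b.\,F\,\num n\,a\,b)\,(\lambda w'.\,T\,T\,F\,\num{n+1}\,w')$, which gives the first claim by coinduction. If $Vw\to^*w\,E\,V'$, then $G\,G\,\num0\,V\to^*E$ and $G\,G\,\num{n+1}\,V\to^*G\,G\,\num n\,V'$. This gives the second claim by induction on $n$.
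\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tables} (Tables)]
\emph{1.} The L\'evy--Longo tree of a term records its weak head normal form, hereditarily. The definition of table prescribes all these forms in terms of $\varphi$.

\emph{2.} We show that $\vdash V:M$ implies $\vdash W:M$, for all such pairs of tables, by induction on the size of the derivation. Let $V=\lambda w.s$ and $W=\lambda w.s'$, with $s\to^*w\,E\,V'$ and $s'\to^*w\,E'\,W'$. The derivation ends with $\mathsf{many}$, and each premise comes from a derivation of some $w:M_i\vdash s:N_i$. By Proposition \ref{p:types}.2, the term $w\,E\,V'$ has the same typing, by a derivation that is no larger. That derivation has sub-derivations $\vdash E:M'$ and $\vdash V':M''$. The second is smaller than the original one, so $\vdash W':M''$ by the induction hypothesis.

Let $E=\lambda a.\lambda b.r$ and $E'=\lambda a.\lambda b.r'$. If the derivation of $\vdash E:M'$ contains no judgment for $r$, then the same rules derive $\vdash E':M'$. Otherwise $r$ has a typing, so it does not diverge, and $\varphi(0)$ is defined. Then $\psi(0)=\varphi(0)$, so $r$ and $r'$ reduce to the same variable and have the same typings. Again $\vdash E':M'$.

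Hence $w:M_i\vdash w\,E'\,W':N_i$, and so $w:M_i\vdash s':N_i$ by Proposition \ref{p:types}.2. The rules $\lambda$ and $\mathsf{many}$ give $\vdash W:M$.

Now suppose $C\langle V\rangle\cv$. Then $C\langle V\rangle$ has a derivation. Replacing the sub-derivations that give multi types to $V$ yields one for $C\langle W\rangle$, so $C\langle W\rangle\cv$. Thus $V\lev W$.

\emph{3.} Suppose $\varphi(n)=0$, the case $\varphi(n)=1$ being symmetric, and let
\[ C:=\get(\langle\cdot\rangle)\,\num n\,(\nb\Id)\,(\nb\Omega)\,\Id. \]
Then $C\langle V\rangle\to^*\Id$. Unless $\psi(n)=0$, the term $C\langle W\rangle$ has an infinite $\to$-reduction, so it diverges by value and has no head normal form.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:prog} (Programming with tables)]
\emph{1.} By definability and a case analysis on the resulting numeral, there is a closed value $R\in\Ldet$ such that $\lambda n.R\,\num j\,n$ computes $\chi_j$. Take $U(j):=\tab(\lambda n.R\,j\,n)$.

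\emph{2.} Code lists of answers by numbers, with $0$ for the empty list. Consider the run of $\mathcal B$ on input $n$ after it has received the answers $c$. By definability and case analysis, there is a closed value $N\in\Ldet$ such that $N\,\num n\,\num c\,a\,b\,k$
\begin{itemize}
\item reduces to $a$ or to $b$, if the run halts with $0$ or with $1$ without another question;
\item reduces to $k\,\num j\,\num q\,\num{c_0}\,\num{c_1}$, if its next question is $q$ to the oracle $j$, where $c_0$ and $c_1$ code $c$ extended by $0$ and by $1$;
\item diverges, if the run goes on forever without another question.
\end{itemize}
Define
\begin{align*}
O&:=\lambda s.\lambda h.\lambda c.\lambda n.\lambda a.\lambda b.\,N\,n\,c\,a\,b\,D,\quad\text{where}\\
D&:=\lambda j.\lambda q.\lambda c_0.\lambda c_1.\,\get(\lambda w.h\,j\,w)\,q\,(\nb s\,s\,h\,c_0\,n\,a\,b)\,(\nb s\,s\,h\,c_1\,n\,a\,b)\,\Id.
\end{align*}
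Suppose that the next question is $q$ to the oracle $j$. By Lemma \ref{l:rw}, the term $O\,O\,H\,\num c\,\num n\,a\,b$ diverges if $\varphi_j(q)$ is undefined. If $\varphi_j(q)=i$, it reduces in at least one step to $O\,O\,H\,\num{c_i}\,\num n\,a\,b$. Hence $\lambda n.O\,O\,H\,\num0\,n$ computes $\mathcal B((\varphi_j)_j)$. Take $\run_{\mathcal B}(h):=\tab(\lambda n.O\,O\,h\,\num0\,n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:corr} (Correctness)]
Let $t$ be any term, and let $\ell$ assign numbers to its free variables. Let $t^\ell$ be $t$ with $x_{\ell(y)}$ substituted for each free $y$. Let $\tr t_\ell$ be $\tr t$ with $\var(\num{\ell(y)})$ substituted for each free $y$. Call $n$ \emph{large} if $n>\ell(y)$ for every free variable $y$ of $t$. We prove by induction on $t$ that $\tr t_\ell$ is a table of an oracle $\varphi$ such that
\[ \varphi\langle n,q\rangle=\rho(\lambda^n.t^\ell)(q)\qquad\text{for all $q$ and all large }n. \]
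If $t$ is closed then every $n$ is large, which gives the statement.
\begin{itemize}
\item \emph{Variable or constant.} This holds by definition.
\item \emph{Abstraction}, $t=\lambda x.u$. Let $H$ be the argument of $\run_{\mathcal L}$ in $\tr t_\ell$, and let $\ell_j$ extend $\ell$ by $x\mapsto j$. Then $H\,\num j\,w\to^*\tr u_{\ell_j}\,w$. So, for every $j$, the value $\lambda w.H\,\num j\,w$ is a table of the oracle $\varphi_j$ given by the induction hypothesis for $u$ and $\ell_j$. By Lemma \ref{l:prog}, $\tr t_\ell$ is a table of $\langle n,q\rangle\mapsto\varphi_n\langle n+1,q\rangle$. If $n$ is large for $t$ and $\ell$, then $n+1$ is large for $u$ and $\ell_n$. Finally, $\lambda^{n+1}.u^{\ell_n}$ is $\lambda^n.t^\ell$.
\item \emph{Application}, $t=us$. Let $H$ be the argument of $\run_{\mathcal P}$ in $\tr t_\ell$. Then $H\,\num0\,w\to^*\tr u_\ell\,w$, and $H\,\num j\,w\to^*\tr s_\ell\,w$ for $j>0$. By the induction hypothesis and Lemma \ref{l:prog}, $\tr t_\ell$ is a table of $\mathcal P((\varphi_j)_j)$, where $\varphi^n_0=\rho(\lambda^n.u^\ell)$ and $\varphi^n_1=\rho(\lambda^n.s^\ell)$ for large $n$. If $n=0$, the claim is the sequentiality of $\rho$. If $n>0$, it follows from sequentiality and canonicity, because $S_n\,(\lambda^n.u^\ell)\,(\lambda^n.s^\ell)$ is $\beta_v$-convertible to $\lambda^n.t^\ell$.\qedhere
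\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vn} (From value to name)]
Use the translation built from $\rv$. By congruence and canonicity, (1) implies $d_t=d_u$. The converse holds by taking level $0$. By Proposition \ref{p:corr} and Lemma \ref{l:tables}.1--2, the equality $d_t=d_u$ implies (2) and (5). Clearly (2) implies (3), and (3) implies (4). Condition (5) implies $\tr t\eqv\tr u$, as at the end of the proof of Lemma \ref{l:tables}.2. So each of (4) and (5) implies $d_t=d_u$, by Lemma \ref{l:tables}.3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nv} (From name to value)]
Use the translation built from $\rn$. Since $\len$ is a precongruence, Proposition \ref{p:cbn} shows that $t\len u$ if and only if $d_t\subseteq d_u$. By Proposition \ref{p:corr} and Lemma \ref{l:tables}.2--3, this holds if and only if $\tr t'\lev\tr u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char} (Characterization)]
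\emph{$1\Rightarrow2$.} As above, $t\simeq u$ if and only if $d_t=d_u$. Conclude by Proposition \ref{p:corr} and Lemma \ref{l:tables}.2--3.

\emph{$2\Rightarrow3$.} Compose with the translation of Theorem \ref{thm:vn}.

\emph{$3\Rightarrow1$.} Let $\rho(t):=\rn(\tr t)$, which is canonical and computable. Let $B:=\lambda a.\lambda b.C_@\langle a,b\rangle$. Then $\tr{tu}$ is $\beta$-convertible to $B\,\tr t\,\tr u$. If $\A_{\mathsf n}$ is the algorithm of $\rn$, we get $\rho(tu)=\A_{\mathsf n}(\A_{\mathsf n}(\rn(B),\rho(t)),\rho(u))$. Since $\rn(B)$ is computable, this is a sequential algorithm.
\end{proof}

\section{Proofs of Section \ref{s:limits} (The Limits of Full Abstraction)}

\begin{proof}[Proof of Lemma \ref{l:conn} (Connected families)]
Let $q$ be in the domain of $\rho(r)$. For each $i$, the run of $\A$ on $q$ with oracles $\rho(f_i)$ and $\rho(a_i)$ halts. We show that all these runs are identical, by induction on the number of steps. Suppose that they have agreed so far, and now ask a question to their first oracle. All the runs halt, so every $\rho(f_i)$ answers it. Compatible oracles give the same answer, so by connectedness all the answers are equal. The second oracle is treated in the same way.

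Thus each question in this common run gets the same answer from every member of the relevant family. The run with oracles $\rho(f_i)$ and $\rho(a_j)$ is therefore the same run, and it outputs $\rho(r)(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits} (No preorder, no open terms)]
\emph{1.} Suppose that such a translation exists. As in the proof of Theorem \ref{thm:char}, $\rho(t):=\rn(\tr t)$ is a sequential representation of CbV. By Proposition \ref{p:cbn}, $t\lev u$ if and only if $\rho(t)\subseteq\rho(u)$. Take
\[ f_1:=\lambda x.(x\Id;\Id)\qquad a_1:=\Id\qquad f_2:=\lambda x.\Id\qquad a_2:=\bot. \]
We have $f_1\lev f_2$ and $a_2\lev a_1$, so both families of oracles are connected. Both $f_1a_1$ and $f_2a_2$ evaluate to $\Id$. Lemma \ref{l:conn} gives $\rho(\Id)\subseteq\rho(f_1a_2)$, that is, $\Id\lev f_1a_2$. But $f_1a_2$ diverges.

\emph{2.} Suppose that such a translation exists, and let $t:=x\Id;(y\Id;\Id)$. By the context lemma, $t$ is $\eqv$-equivalent to the term obtained from it by exchanging $x$ and $y$. The translation commutes with this exchange, so $\lambda x.\lambda y.\tr t\eqn\lambda y.\lambda x.\tr t$. The Nakajima tree of the second term is that of the first with the labels $(0,1)$ and $(0,2)$ exchanged. The two trees are equal by Theorem \ref{thm:hw}, so neither label occurs.

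The tree of $\lambda x.\lambda y.\tr t\sub xy$ is that of $\lambda x.\lambda y.\tr t$ with $(0,1)$ replaced by $(0,2)$, so it is the same tree again. Applying both terms to $x$ and $y$ gives $\tr t\eqn\tr{t\sub xy}$, and hence $t\eqv t\sub xy$. This is false, as substituting $\bot$ for $x$ and $\Id$ for $y$ shows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bool} (No booleans)]
Suppose that $\rho$ is a sequential representation. Let $\Off:=\nb\Omega$ and $\On:=\nb\Id$.

\emph{Switches.} We first show that $\rho(\Off)\subseteq\rho(\On)$. From a Turing machine $e$ one can compute a closed pure term $r_e$ that converges exactly when $e$ halts. The value $s_e:=\nb(r_e;\Id)$ is equivalent to $\On$ if $e$ halts, and to $\Off$ otherwise. Suppose that $\rho(\Off)(q)=i$ and that $\rho(\On)(q)$ is undefined or different from $i$. Then $e$ does not halt if and only if $\rho(s_e)(q)=i$. By computability, non-halting would be semi-decidable, which is impossible.

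By sequentiality and monotonicity, it follows that
\begin{equation}\label{e:switch}
\rho(c\,\Off)\subseteq\rho(c\,\On)\qquad\text{for every closed term }c.
\end{equation}
Taking $c:=\lambda s.(s\Id;\Id)$ gives $\rho(\Omega)\subseteq\rho(\Id)$.

\emph{Functions and arguments.} We abbreviate $\mathsf{if}\,e\,(\nb t)\,(\nb u)\,\Id$ as ``$\mathsf{if}\ e\ \mathsf{then}\ t\ \mathsf{else}\ u$'', and let $\pi_k:=\lambda a_1.\lambda a_2.\lambda a_3.a_k$. Let $p$ be a partial map from $\{1,2,3\}$ to $\{\true,\false\}$.
\begin{itemize}
\item Let $X_p:=\lambda k.\,k\,T_1\,T_2\,T_3\,\Id$, where $T_i$ is $\nb p(i)$ if $p(i)$ is defined, and $\nb\Omega$ otherwise. Then $X_p\pi_i$ evaluates to $p(i)$ if it is defined, and diverges otherwise.
\item Using nested conditionals, choose a closed abstraction $F_p$ such that $F_pv$ evaluates to $\Id$ if $v\pi_i$ evaluates to $p(i)$ for every $i$ in the domain of $p$, and diverges otherwise.
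\end{itemize}

\emph{Consistent maps give compatible arguments.} Suppose that $p\cup p'$ is a map. Let $c$ be $\lambda s.X$, where $X$ is $X_{p\cup p'}$ with $T_i$ changed to $\nb(s\Id;p'(i))$ for each $i$ in the domain of $p'$ but not of $p$. Then $c\,\Off\simeq X_p$ and $c\,\On\simeq X_{p\cup p'}$. By \eqref{e:switch}, $\rho(X_p)\subseteq\rho(X_{p\cup p'})$. The same holds for $p'$, so $\rho(X_p)$ and $\rho(X_{p'})$ are compatible.

\emph{Conflicting maps give compatible functions.} Suppose that $p(i)=\true$ and $p'(i)=\false$, and let
\[ F(s,s'):=\lambda x.\ \mathsf{if}\ x\pi_i\ \mathsf{then}\ (s\Id;F_p\,x)\ \mathsf{else}\ (s'\Id;F_{p'}\,x). \]
On every closed value, $F(\On,\Off)$ behaves as $F_p$, and $F(\Off,\On)$ behaves as $F_{p'}$. So these terms are respectively equivalent. By \eqref{e:switch}, both $\rho(F_p)$ and $\rho(F_{p'})$ are included in $\rho(F(\On,\On))$, and so they are compatible.

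\emph{The obstruction.} Take
\[
p_1=\{1\mapsto\true\}\quad p_2=\{1\mapsto\false,\ 2\mapsto\true\}\quad p_3=\{2\mapsto\false,\ 3\mapsto\true\}\quad p_4=\{3\mapsto\false\}.
\]
Consecutive maps conflict along the path $p_1,p_2,p_3,p_4$, and they are consistent along the path $p_3,p_1,p_4,p_2$. So the families $(\rho(F_{p_i}))_i$ and $(\rho(X_{p_i}))_i$ are both connected. Each $F_{p_i}X_{p_i}$ evaluates to $\Id$, while $F_{p_1}X_{p_2}$ diverges. Lemma \ref{l:conn} gives $\rho(\Id)\subseteq\rho(\Omega)$. Hence $\rho(\Id)=\rho(\Omega)$, which contradicts canonicity.

The second sentence of the theorem follows by Theorem \ref{thm:char}.
\end{proof}

\end{document}
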